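\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{corollaryresult}[result]{Corollary}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ce}[2]{\op{C}_{#1}(#2)}
\newcommand{\no}[2]{\op{N}_{#1}(#2)}
\newcommand{\ze}[1]{\op{Z}(#1)}
\newcommand{\rad}[2]{\op{O}_{#1}(#2)}
\newcommand{\rup}[2]{\op{O}^{#1}(#2)}
\newcommand{\irr}{\op{Irr}}
\newcommand{\gal}{\op{Gal}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\GL}{\op{GL}}
\newcommand{\PGL}{\op{PGL}}
\newcommand{\SL}{\op{SL}}
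\newcommand{\PSL}{\op{PSL}}
\newcommand{\SU}{\op{SU}}
\newcommand{\PSU}{\op{PSU}}
\newcommand{\Sz}{\op{Sz}}
\newcommand{\eps}{\varepsilon}

\title{On the degrees of irreducible characters fixed by a $p$-group of field automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the finite groups in which a prime $p$ divides the degree of no irreducible character fixed by a given Galois automorphism of order $p$. More generally, we allow any $p$-group of Galois automorphisms acting with exponent at most $p$ on the roots of unity of $p'$-order, and this range is optimal. The result sharpens theorems of Grittini and of Moret\'o, Rizo and Souza to an equivalence.
\end{abstract}

\section{Introduction}

This paper takes up a problem studied by Grittini in \cite{Gr1,Gr2}. By the It\^o--Michler theorem, a prime $p$ divides no irreducible character degree of a finite group $G$ exactly when $G$ has a normal abelian Sylow $p$-subgroup. For $p=2$, Dolfi, Navarro and Tiep \cite{DNT} showed that the real characters suffice to force normality. Grittini replaced complex conjugation with any $\sigma \in \gal(\Q_{\abs{G}}/\Q)$ of order $p$, where $\Q_n$ is the $n$-th cyclotomic field. Suppose that all $\sigma$-invariant irreducible characters of $G$ have $p'$-degree. If $G$ is $p$-solvable, then it has a normal Sylow $p$-subgroup \cite{Gr1}. In general, \cite[Theorem~A]{Gr2} asserts that
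\begin{equation}\label{eq:old}
\rup{p'}{G} = \rad{p}{G} \times K,
\end{equation}
where $\rad{p'}{K}$ is solvable and $K/\rad{p'}{K}$ is a direct product of non-abelian simple groups which satisfy the same hypothesis.

Following work of Malle and Navarro \cite{MN} for $p=2$, Malle, Moret\'o, Rizo and Schaeffer Fry \cite{MMRS} considered the group $\J$ of all elements of $\gal(\Q^{\mathrm{ab}}/\Q)$ of order dividing $p$ that fix the $p$-power roots of unity. They proved the It\^o--Michler theorem for $\J$-invariant characters, provided that $G$ has no composition factor in five families of groups of Lie type. For arbitrary $G$, the strongest result we know is due to Moret\'o, Rizo and Souza \cite[Theorem~B]{MRS}: the description \eqref{eq:old} holds whenever all $\J$-invariant irreducible characters have $p'$-degree. They also point out a gap in the proof given in \cite{Gr2}.

Both \cite{Gr2} and \cite{MRS} suggest that \eqref{eq:old} is probably the best one can do. However, it is only a necessary condition, and it determines neither $\rad{p'}{K}$ nor the simple factors. We prove that $\rad{p'}{K}$ is always trivial, we find the simple factors, and we obtain a converse.

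Let $p$ be a prime and $n$ a positive integer. We call a subgroup $\Sigma \leq \gal(\Q_n/\Q)$ \emph{admissible} if it is a $p$-group and $\sigma^p$ acts trivially on $\Q_{n_{p'}}$ for all $\sigma \in \Sigma$. Nothing is required of the action on $p$-power roots of unity. Every elementary abelian $p$-subgroup is admissible. We say that $\Sigma$ \emph{moves} a prime $r$ if $r \mid n$ and $\Sigma$ acts non-trivially on $\Q_r$; this forces $r \equiv 1 \pmod p$. A simple group $S$ is \emph{$\Sigma$-exceptional} if $p$ is odd and one of the following holds:
\begin{enumerate}[\rm(1)]
\item $S=\PSL_2(q)$ with $q \equiv 1 \pmod{4p}$, and $\Sigma$ moves every prime divisor of $(q+1)/2$;
\item $p=3$, $S=\PSL_2(q)$ with $q=2^f$ and $f \geq 3$ odd, and $\Sigma$ moves every prime divisor of $q-1$;
\item $p=5$, $S=\Sz(q)$ with $q=2^f$ and $1<f \equiv 1 \pmod 4$, and $\Sigma$ moves every prime divisor of $(q-1)m$, where $m$ is the one of the two numbers $q \pm \sqrt{2q}+1$ that is coprime to $5$.
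\end{enumerate}

\begin{result}\label{result:main}
Let $p$ be a prime, let $G$ be a finite group of exponent dividing $n$, and let $\Sigma \leq \gal(\Q_n/\Q)$ be admissible. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every $\Sigma$-invariant irreducible character of $G$ has $p'$-degree.
\item $\rup{p'}{G} = \rad{p}{G} \times S_1 \times \dots \times S_k$ for some $k \geq 0$, where each $S_i$ is a $\Sigma$-exceptional simple group and every $\Sigma$-invariant irreducible character of $\rad{p}{G}$ is linear.
\end{enumerate}
\end{result}

For $p=2$ we always have $k=0$. The group $\SL_2(8)$, given in \cite{Gr2} as a reason to expect $\rad{p'}{K} \neq 1$, is simple and causes no conflict.

The hypothesis on $\Sigma$ is optimal among $p$-groups. Indeed, let $p \mid n$ and let $\Sigma$ be a $p$-subgroup which is not admissible. Then $\Sigma$ induces a group of order at least $p^2$ on $\Q_r$ for some prime $r \mid n$. It therefore fixes no non-linear irreducible character of the Frobenius group of order $rp$, so this group satisfies (i) but not (ii).

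The image of $\J$ in $\gal(\Q_n/\Q)$ is admissible and moves all prime divisors $r \equiv 1 \pmod p$ of $n$. Accordingly, we define \emph{$\J$-exceptional} groups by asking that the primes in (1)--(3) be congruent to $1$ modulo $p$. In the settings of \cite{MRS} and \cite{Gr2} we get a purely group-theoretic answer.

\begin{corollaryresult}\label{result:J}
Let $G$ be a finite group and $p$ a prime. Let $\Sigma=\J$, or let $p$ be odd and $\Sigma=\langle\sigma\rangle$ with $\sigma \in \gal(\Q_{\abs{G}}/\Q)$ of order $p$. Then all $\Sigma$-invariant irreducible characters of $G$ have $p'$-degree if and only if $\rup{p'}{G}$ is the direct product of an abelian $p$-group and of zero or more $\Sigma$-exceptional simple groups.
\end{corollaryresult}

Theorem~\ref{result:main} also gives information on the degrees of the fields of values.

\begin{corollaryresult}\label{result:index}
Let $p$ be an odd prime and let $G$ be a finite group whose order has no prime divisor congruent to $1$ modulo $p^2$. Then $p$ divides $[\Q(\chi):\Q]$ for all $\chi \in \irr(G)$ with $p \mid \chi(1)$ if and only if $\rup{p'}{G}$ is the direct product of a $p$-group whose $\Q_p$-valued irreducible characters are linear and of zero or more $\J$-exceptional simple groups.
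\end{corollaryresult}

Corollary~B in the arXiv version of \cite{Gr2} has no condition on the prime divisors of $\abs{G}$. Such a condition is needed, as the Frobenius group of order $57$ shows for $p=3$.

Our first ingredient settles the simple groups. It completes the analysis of Malle (see \cite[Theorem~C]{Gr2}) and of \cite{MMRS}. Recall that a character is \emph{$p$-rational} if its values lie in $\Q_m$ for some $m$ coprime to $p$.

\begin{result}\label{result:simple}
Let $p$ be odd, let $\Sigma \leq \gal(\Q_n/\Q)$ be admissible, and let $S$ be a non-abelian simple group of order divisible by $p$ and exponent dividing $n$. If $S$ is $\Sigma$-exceptional, then all its $\Sigma$-invariant irreducible characters have $p'$-degree. Otherwise, $S$ has a $p$-rational $\Sigma$-invariant irreducible character of degree divisible by $p$.
\end{result}

All three families occur: $\PSL_2(13)$ and $\PSL_2(8)$ are $\J$-exceptional for $p=3$, and so is $\Sz(32)$ for $p=5$. (The group $\Sz(8)$, listed for $p=5$ in the arXiv version of \cite{MMRS}, is not an example, since its characters of degree $65$ have values in $\Q_7$.) Examples of type (1) for $5 \leq p \leq 23$ are given in \cite{MMRS}. Any prime $r \equiv 1 \pmod p$ for which $q=2r-1$ is a prime power gives one, so Dickson's conjecture predicts examples for every odd $p$. We do not settle this arithmetic question.

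The second ingredient is a study of the orbits of the exceptional groups on their modules, which is what eliminates $\rad{p'}{K}$. Orbit sizes alone are not enough: for instance, all orbits of $\PSL_2(81) \cong \Omega_4^-(9)$ on its natural module have size coprime to $5$. Our proof depends on the Classification of finite simple groups through the results we quote. It does not use \eqref{eq:old}, nor the classification of $p$-exceptional linear groups on which \cite{Gr2} and \cite{MRS} rely.

\section{Simple groups and invariant characters}

From now on, $p$, $n$ and the admissible group $\Sigma$ are fixed. Every group on whose characters we let $\Sigma$ act has exponent dividing $n$. Numbered references to \cite{Gr2,MMRS,MRS} follow the arXiv versions.

For a prime $r$, the kernel of the restriction $\gal(\Q_{r^a}/\Q) \to \gal(\Q_r/\Q)$ is an $r$-group. It follows that each element of $\Sigma$ agrees on $\Q_{n_{p'}}$ with an element of $\J$. Hence, \emph{a $p$-rational $\J$-invariant character is $\Sigma$-invariant}.

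In the rest of this section $p$ is odd. We write $\GL^\eps$ for $\GL$ if $\eps=1$ and for $\op{GU}$ if $\eps=-1$, and similarly for $\SL^\eps$ and $\PSL^\eps$. We start from a weakened form of a known result.

\begin{proposition}[{\cite[Proposition~2.4]{MMRS}}]\label{prop:list}
Let $S$ be a non-abelian simple group of order divisible by $p$, all of whose $p$-rational $\J$-invariant irreducible characters have $p'$-degree. Then $S$ is $\PSL_2(q)$ or $\Sz(q)$, or
\begin{enumerate}[\rm(a)]
\item $S=\PSU_3(q)$ with $q=2^f$, $f \geq 3$ odd, and $p=3$, or
\item $S=\PSL_4^\eps(q)$ with $p \mid q+\eps$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:higher}
In cases {\rm(a)} and {\rm(b)}, $S$ has a $p$-rational $\J$-invariant irreducible character of degree divisible by $p$.
\end{proposition}

\begin{proof}
We use standard properties of semisimple characters (see \cite[Sections~2.6 and~3.3]{GM}). Let $H=\GL_d^\eps(q)$ have characteristic $\ell$, and let $s \in \SL_d^\eps(q)$ be semisimple and not conjugate to $zs$ for any $1 \neq z \in \ze{H}$. Then the semisimple character of $H$ labelled by $s$ yields, by restriction and deflation, a character $\chi_s \in \irr(\PSL_d^\eps(q))$ of degree $\abs{H:\ce{H}{s}}_{\ell'}$. Its values lie in $\Q_{o(s)}$, and it is fixed by $\zeta \mapsto \zeta^j$ whenever $s^j$ is conjugate to $s$.

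In case (a), let $r$ be a prime divisor of $(q^2-q+1)/3$. Then $r \neq 3$ and $-q$ has order $3$ modulo $r$. Take $s$ with eigenvalues $a,a^{-q},a^{q^2}$, where $a$ has order $r$. If $zs$ is conjugate to $s$, then $z^3=z^r=1$, so $z=1$. The degree $\chi_s(1)=(q+1)(q^2-1)$ is divisible by $3$. Since $s$ is conjugate to $s^{-q}$, the subgroup of order $3$ of $\gal(\Q_r/\Q)$ fixes $\chi_s$, as required.

In case (b), $\abs{H}_p=(q+\eps)_p^2$. It suffices to find $s$ as above with $\abs{\ce{H}{s}}_p=(q+\eps)_p$ and with $p$ dividing neither $o(s)$ nor $[\Q_{o(s)}:\Q]$.

If $q$ is odd, let $a$ generate the Sylow $2$-subgroup of $\F_{q^2}^\times$. Then $c=a^{-1-\eps q}$ has order $(q-\eps)_2>1$. Take $s$ with eigenvalues $1,c,a,a^{\eps q}$, so that $\abs{\ce{H}{s}}=(q-\eps)^2(q^2-1)$. If $zs$ is conjugate to $s$ and $z \neq 1$, then multiplication by $z$ interchanges $1$ with $c$, and $a$ with $a^{\eps q}$. This gives $z=c=-1$ and $-a=a^{\eps q}=-a^{-1}$, which is impossible because $o(a) \geq 8$.

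If $q$ is even, the condition on $zs$ is automatic, since taking determinants gives $z^4=1$. We have $q-\eps \equiv -2\eps \pmod p$. So, unless $(\eps,p)=(1,3)$, some prime divisor $r$ of $q-\eps$ satisfies $r \not\equiv 0,1 \pmod p$. We then take $s$ with eigenvalues $a,a^{-1},1,1$, where $a$ has order $r$; its centralizer is $\GL_1^\eps(q)^2 \times \GL_2^\eps(q)$. Finally, if $(\eps,p)=(1,3)$, then $q$ is an odd power of $2$ and $5 \mid q^2+1$. Here we take $s$ of order $5$, whose centralizer has order $q^4-1$.
\end{proof}

For the two remaining families we use the character tables in \cite[Section~38]{Dor} and \cite{Suz}. In these groups, each character $\theta$ of a cyclic maximal torus with $\theta^2 \neq 1$ labels an irreducible character $\chi_\theta$, with values in $\Q(\theta)$, and $\chi_\theta^\sigma=\chi_{\theta^\sigma}$. Two characters of the torus give the same $\chi_\theta$ exactly when they are conjugate under its normalizer, which induces a group of order $2$ or $4$. As $\abs{\Sigma}$ is odd, $\Sigma$ fixes $\chi_\theta$ if and only if it fixes $\theta$.

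\begin{proof}[Proof of Theorem~\ref{result:simple}]
By Propositions~\ref{prop:list} and~\ref{prop:higher}, we may assume that $S$ is $\PSL_2(q)$ or $\Sz(q)$. We may also assume that $p \nmid q$, in view of the Steinberg character.

Let $S=\PSL_2(q)$ with $p \mid q-\eps$, and put $m=(q+\eps)/\gcd(2,q-1)$. The irreducible characters of degree divisible by $p$ are the $\chi_\theta$ of degree $q-\eps$, attached to the torus of order $m$, together with two characters of degree $(q-\eps)/2$ if $m$ is even. The latter have values in $\Q(\sqrt{-\eps q})$, so they are $\Sigma$-invariant. All these characters are $p$-rational. None of them is $\Sigma$-invariant if and only if $\Sigma$ moves every prime divisor of $m$, and in that case $m$ is odd and $m \equiv 1 \pmod p$. If $q$ is odd, then $m \equiv \eps \pmod p$, so $\eps=1$ and $q \equiv 1 \pmod{4p}$. If $q$ is even, then $m \equiv 2\eps \pmod p$, so $\eps=-1$, $p=3$ and $q$ is an odd power of $2$. These are types (1) and (2).

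Let $S=\Sz(q)$ with $q=2^f$. If $p \mid q-1$, we use a character of degree $(q-1)\sqrt{q/2}$, which has values in $\Q_4$. Otherwise $p \mid q+\eps\sqrt{2q}+1$ for some sign $\eps$; put $m=q-\eps\sqrt{2q}+1$. The irreducible characters of degree divisible by $p$ are the $\chi_\theta$ attached to the tori of orders $q-1$ and $m$. They have degrees $q^2+1$ and $(q-1)(q^2+1)/m$, and they are $p$-rational. None of them is $\Sigma$-invariant if and only if $\Sigma$ moves every prime divisor of $(q-1)m$. In that case $q \equiv 2 \pmod p$, so $0 \equiv q^2+1 \equiv 5 \pmod p$. Thus $p=5$ and $f \equiv 1 \pmod 4$, which is type (3).
\end{proof}

\section{Almost-simple groups}

We now allow $p$ to be any prime. We say that a group has \emph{property $(*)$} if all its $\Sigma$-invariant irreducible characters have $p'$-degree. This property passes to quotients, and a direct product has it if and only if each factor does.

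The next lemma is a variant of \cite[Proposition~2.3 and Lemma~2.4]{Gr1}, and it rests on the same degree count. It does not require $\theta$ to extend to its inertia subgroup.

\begin{lemma}\label{lem:above}
Let $N \lhd G$ and $\theta \in \irr(N)$, and let $I=I_G(\theta)$. Suppose that $\theta^\sigma$ is $G$-conjugate to $\theta$ for all $\sigma \in \Sigma$, and that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $p \nmid \abs{I:N}$;
\item $p$ is odd and $\theta$ is $p$-rational;
\item $p \nmid \abs{N}$.
\end{enumerate}
Then $G$ has a $\Sigma$-invariant irreducible character of degree divisible by $\abs{G:I}\theta(1)$.
\end{lemma}

\begin{proof}
Let $X$ be the stabilizer of $\theta$ in $G \times \Sigma$. Then $X \cap G=I$ and $X$ projects onto $\Sigma$. Let $Y/N$ be a Sylow $p$-subgroup of $X/N$, and put $Q=Y \cap I$. Then $Y$ projects onto $\Sigma$ and normalizes $Q$, and $Q/N$ is a Sylow $p$-subgroup of $I/N$.

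The character $\theta$ has a canonical extension $\hat\theta$ to $Q$. In case (a) it is $\theta$ itself. In case (b) it is the unique $p$-rational extension \cite[Theorem~6.30]{Isa}. In case (c) it is the unique extension of determinantal order coprime to $p$ \cite[Corollary~6.28]{Isa}. By uniqueness, $Y$ fixes $\hat\theta$, and hence it fixes $\hat\theta^I$. Now
$$\abs{I:Q}=\sum_{\psi \in \irr(I \mid \theta)} [\hat\theta^I,\psi]\,\frac{\psi(1)}{\theta(1)}$$
is coprime to $p$, and the summands are integers which are constant on the orbits of the $p$-group $Y/N$. So $Y$ fixes some $\psi \in \irr(I \mid \theta)$. Then $\psi^G$ is irreducible and $Y$-invariant, and therefore $\Sigma$-invariant.
\end{proof}

\begin{corollary}\label{cor:residual}
A group $G$ has property $(*)$ if and only if $N=\rup{p'}{G}$ does.
\end{corollary}

\begin{proof}
If $G$ has $(*)$, then so does $N$, by Lemma~\ref{lem:above}(a). Conversely, let $\chi \in \irr(G)$ be $\Sigma$-invariant. The number of distinct irreducible constituents of $\chi_N$ is coprime to $p$, so $\Sigma$ fixes one of them, say $\theta$. As $\chi(1)/\theta(1)$ divides $\abs{G:N}$, we have $\chi(1)_p=\theta(1)_p$.
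\end{proof}

The following refines \cite[Theorem~2.7]{MMRS}, whose argument we follow for $p=2$.

\begin{theorem}\label{thm:almost}
Let $A$ be an almost-simple group with socle $S$, such that $A/S$ is a $p$-group and $p \mid \abs{A}$. If $A$ has property $(*)$, then $A=S$ and $S$ is $\Sigma$-exceptional.
\end{theorem}

\begin{proof}
Let $p=2$. By \cite[Theorem~C]{TT}, $A$ has a rational irreducible character of even degree unless $S=\PSL_2(q)$ with $q=3^f$ and $f \geq 3$ odd. In that case $A \leq \PGL_2(q)$. Let $r$ be a prime divisor of the odd number $(q-1)/2$. Then $\PGL_2(q)$ has a real character of degree $q+1$, with values in $\Q_r$, which is irreducible on $S$. Each element of $\Sigma$ acts on $\Q_r$ trivially or as complex conjugation, so $(*)$ fails.

Now let $p$ be odd, and suppose that $p \nmid \abs{S}$. Take $S<B \leq A$ with $\abs{B:S}=p$. By \cite[Theorem~C]{MMRS}, a $p$-solvable group whose $\J$-invariant irreducible characters have $p'$-degree has a normal Sylow $p$-subgroup. So $B$ has a $\J$-invariant irreducible character $\chi$ of degree divisible by $p$. Necessarily $\chi=\theta^B$ for some $\theta \in \irr(S)$ which is not $B$-invariant. Since $\chi$ vanishes outside $S$, it is $p$-rational, and hence $\Sigma$-invariant. Thus $\Sigma$ preserves the $B$-orbit of $\theta$. As $p \mid \abs{A:I_A(\theta)}$, Lemma~\ref{lem:above}(c) contradicts $(*)$.

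Hence $p \mid \abs{S}$, and $S$ is $\Sigma$-exceptional by Theorem~\ref{result:simple} and Lemma~\ref{lem:above}(b). Suppose that $A>S$. Then $q=q_0^p$ and $A$ contains the field automorphism $\nu$ induced by $x \mapsto x^{q_0}$. We choose a prime $r$ by Zsigmondy's theorem. In type (1), we take $r$ such that $q_0$ has order $2p$ modulo $r$; then $r \mid (q+1)/2$ and $-q_0$ has order $p$ modulo $r$. In types (2) and (3), we take $r$ such that $q_0$ has order $p$ modulo $r$; then $r \mid q-1$.

Let $\theta$ be a character of order $r$ of the torus of order $(q+1)/2$ or $q-1$, respectively. Then $\chi_\theta$ is $p$-rational of degree divisible by $p$. Its $\langle\nu\rangle$-orbit consists of the characters $\chi_{\theta^j}$ with $j$ a power of $q_0$. Since $\chi_\theta=\chi_{\theta^{-1}}$, this orbit contains every $\chi_{\theta^j}$ with $j^p \equiv 1 \pmod r$. By admissibility, it therefore contains the $\Sigma$-orbit of $\chi_\theta$. Now Lemma~\ref{lem:above}(b) contradicts $(*)$.
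\end{proof}

\section{Orbits on modules}

In this section $S$ is a $\Sigma$-exceptional group over $\F_q$, with $q=\ell^f$ and $\ell$ prime. We fix a Sylow $\ell$-subgroup $U$ and a cyclic torus $T$, of order $(q+1)/2$ in type (1) and of order $q-1$ in types (2) and (3). In the last two types we choose $T$ normalizing $U$. We write $S_w$ for the stabilizer of a vector $w$.

\begin{lemma}\label{lem:subgroups}
Every proper subgroup of $S$ containing $T$ is a $p'$-group. In types {\rm(2)} and {\rm(3)}, so is every proper subgroup containing $U$.
\end{lemma}

\begin{proof}
We use the subgroup lists of Dickson \cite[II.8.27]{Hup} and Suzuki \cite{Suz}. The order of $T$ is odd and at least $7$, and it exceeds the element orders of every proper subfield subgroup. So in type (1), the only maximal subgroup containing $T$ is dihedral of order $q+1$. In types (2) and (3), a maximal subgroup containing $T$ or $U$ is a Borel subgroup or is dihedral of order $2(q-1)$. None of these groups has order divisible by $p$.
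\end{proof}

\begin{lemma}\label{lem:fixed}
Let $r \neq \ell$ be a prime not moved by $\Sigma$, and let $W$ be an irreducible $\F_rS$-module. Then $\ce{W}{T} \neq 0$, unless $S$ is of type {\rm(1)}, $r=2$, and the Brauer character of $W$ is a sum of one or two irreducible Brauer characters of degree $(q-1)/2$.

In particular, $T$ fixes a non-zero vector in every non-zero $\F_pS$-module.
\end{lemma}

\begin{proof}
We may assume that $W$ is non-trivial. In types (2) and (3), $Z=\ze{U}$ is elementary abelian of order $q$, and $T$ permutes its non-principal characters regularly. As $r$ is odd, $W$ is the direct sum of the common eigenspaces of $Z$. Take $v \neq 0$ in an eigenspace on which $Z$ acts non-trivially. Then $\sum_{t \in T}vt$ is non-zero and fixed by $T$.

In type (1), $r \nmid \abs{T}$, because $\Sigma$ moves all prime divisors of $\abs{T}$. By the decomposition matrices in \cite{Bur}, every irreducible $r$-Brauer character of $S$ then lifts to an ordinary character, except for two of degree $(q-1)/2$ when $r=2$. From the character table, the irreducible characters of degrees $1$, $(q+1)/2$, $q-1$, $q$, $q+1$ contain $1_T$ with multiplicities $1,1,2,1,2$, respectively. The claim follows.

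For the last statement, note that $p$ is odd, different from $\ell$ and not moved by $\Sigma$, and pass to an irreducible submodule.
\end{proof}

\begin{proposition}\label{prop:orbits}
Let $r$ be a prime not moved by $\Sigma$, and let $W$ be a non-trivial irreducible $\F_rS$-module on which all orbits of $S$ have $p'$-size. Then $S$ is of type {\rm(1)}, $r=\ell$ is odd, $q=q_0^2$ with $p \mid q_0+1$, and $S_w \cong \PSL_2(q_0)$ for some $w \in W$.
\end{proposition}

\begin{proof}
Every non-zero vector has a proper stabilizer, which contains a Sylow $p$-subgroup of $S$. So Lemma~\ref{lem:subgroups} gives $\ce{W}{T}=0$, and in types (2) and (3) it also gives $\ce{W}{U}=0$. In these two types, the first equality forces $r=2$ by Lemma~\ref{lem:fixed}, and the second forces $r \neq 2$. Hence $S$ is of type (1).

A Sylow $p$-subgroup $P$ lies in a split torus and has $q(q+1)/2$ conjugates. Their fixed spaces cover $W$, so
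\begin{equation}\label{eq:cover}
\abs{W:\ce{W}{P}} \leq q(q+1)/2.
\end{equation}

Suppose first that $r \neq \ell$. Then we are in the exceptional case of Lemma~\ref{lem:fixed}, so $r=2$ and $\dim W \in \{(q-1)/2,\,q-1\}$. The Brauer characters of degree $(q-1)/2$ are the restrictions of $\eta-1_S$ to elements of odd order, where $\eta \in \irr(S)$ has degree $(q+1)/2$ \cite{Bur}. They vanish on $P \setminus \{1\}$. Thus $\dim \ce{W}{P}=\dim W/\abs{P}$, and \eqref{eq:cover} gives
$$2^{(q-1)/3} \leq 2^{2\dim W/3} \leq q(q+1)/2.$$
This fails for $q \geq 29$. As $q \equiv 1 \pmod{4p}$, we are left with $p=3$ and $q \in \{13,25\}$. If $q=13$, then $\dim W=12$, because $2$ has order $12$ modulo $13$, and we get the contradiction $2^8 \leq 91$.

So $q=25$, and the inequality gives $\dim W=12$ and $\abs{\ce{W}{P}}=16$. The split torus of order $12$ permutes the non-principal characters of $U \cong C_5 \times C_5$ semiregularly, so $W=[W,U]$ and $\ce{W}{U}=0$. Since $U$ is not cyclic, some $Y<U$ of order $5$ has $\ce{W}{Y} \neq 0$. Then $\abs{\ce{W}{Y}} \geq 16$, because $U/Y$ acts non-trivially on this space. We have $\abs{\no{S}{Y}}=100$, so $Y$ has $78$ conjugates.

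Let $w \neq 0$ be fixed by a conjugate of $Y$. Then $\abs{S_w}$ is divisible by $15$ and not by $25$. As $3 \nmid \abs{\no{S}{Y}}$, Dickson's list shows that $S_w$ is $\op{Alt}_5$ or $\op{Sym}_5$. So $S_w$ has $6$ subgroups of order $5$ and $10$ subgroups of order $3$. In particular, there are at least $78 \cdot 15/6=195$ such vectors $w$. Counting the pairs formed by a non-zero vector and a Sylow $3$-subgroup fixing it, we obtain
$$4875=325 \cdot 15 \geq 4095+9 \cdot 195=5850,$$
a contradiction.

Therefore $r=\ell$. We claim that two conjugates of $P$ generate $S$. Let $x=\op{diag}(a,a^{-1}) \in \SL_2(q)$ generate a Sylow $p$-subgroup. As $a \neq a^{-1}$, we can choose $\alpha,\delta \in \F_q$ such that $\alpha+\delta=a+a^{-1}$ and $a\alpha+a^{-1}\delta$ is the trace of an element of order $q+1$. Then
$$y=\begin{pmatrix}\alpha&1\\ \alpha\delta-1&\delta\end{pmatrix}$$
is conjugate to $x$, and $xy$ has order $q+1$. The image of $\langle x,y\rangle$ in $S$ contains a conjugate of $T$ and has order divisible by $p$, so the claim follows from Lemma~\ref{lem:subgroups}. Consequently $\abs{\ce{W}{P}}^2 \leq \abs{W}$, and \eqref{eq:cover} gives $\abs{W}<q^4$.

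The irreducible $\overline{\F}_\ell\SL_2(q)$-modules are the pairwise non-isomorphic products $\bigotimes_{i=0}^{f-1} \op{Sym}^{a_i}(V)^{(i)}$ with $0 \leq a_i<\ell$, where $V$ is the natural module and $(i)$ denotes the $i$-th Frobenius twist \cite[Chapter~10]{Bon}. Take such a constituent of $W \otimes \overline{\F}_\ell$, and let $e$ be the least period of the cyclic sequence $(a_i)$. Put $h=f/e$ and $d=\prod_{i<e}(a_i+1) \geq 2$. The constituent has dimension $d^h$ and exactly $e$ Galois conjugates, so $\dim W=ed^h$. Thus $d^h<4h$, which means that $(d,h)$ is $(2,1)$, $(3,1)$, $(2,2)$ or $(2,3)$. If $d=2$, the central involution of $\SL_2(q)$ acts as $(-1)^h$, so $h$ is even. Two modules remain.

If $(d,h)=(3,1)$, then $W$ is the space of binary quadratic forms over $\F_q$. The stabilizer in $S$ of the square of a non-zero linear form has order $q$, against our hypothesis.

If $(d,h)=(2,2)$, then $q=q_0^2$ and $W$ is the space of Hermitian $2 \times 2$ matrices over $\F_q$, with action $w \mapsto g^{\top}w\bar g$. The stabilizer of $\op{diag}(1,0)$ in $\SL_2(q)$ has order $q(q_0+1)$, so $p \mid q_0+1$. The stabilizer of the identity matrix is $\SU_2(q_0)$, whose image in $S$ is isomorphic to $\PSL_2(q_0)$.
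\end{proof}

\section{Proof of Theorem~\ref{result:main}}

We need one more result on simple groups: every non-abelian simple group has a non-principal irreducible character which extends to a rational character of its automorphism group \cite[Lemma~4.1]{HSTV}. In the proof below, the use of characters supported on subsets and of the Frattini subgroup comes from \cite{Gr2}, and the eigenvector argument goes back to \cite{Gr1}.

\begin{proof}[Proof of Theorem~\ref{result:main}]
That (ii) implies (i) follows from Theorem~\ref{result:simple} and Corollary~\ref{cor:residual}. For the converse, it suffices to show that, if $G$ has $(*)$, then $\rup{p'}{G}$ is the direct product of $\rad{p}{G}$ and of $\Sigma$-exceptional simple groups. The factor $\rad{p}{G}$ then inherits $(*)$, so its $\Sigma$-invariant irreducible characters are linear.

Let $G$ be a counterexample of minimal order. By Corollary~\ref{cor:residual}, $G=\rup{p'}{G}$. Let $N$ be any minimal normal subgroup of $G$. By minimality,
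$$G/N=O/N \times K_1/N \times \dots \times K_k/N,$$
where $O/N$ is a $p$-group and each $S_i=K_i/N$ is $\Sigma$-exceptional. If $p=2$, then $k=0$.

\medskip
\emph{Step 1. Every minimal normal subgroup of $G$ is abelian.}

Suppose that $N=L_1 \times \dots \times L_t$, with each $L_j$ non-abelian simple. Assume first that $t=1$. The almost-simple group $A=G/\ce{G}{N}$ has order divisible by $p$. Its quotient by the socle is a solvable quotient of $G/N$, hence a $p$-group. By Theorem~\ref{thm:almost}, $N$ is $\Sigma$-exceptional and $G=N \times \ce{G}{N}$. As $\ce{G}{N} \cong G/N$, the group $G$ is not a counterexample.

So $t>1$, and $G/N$ acts transitively on $\Lambda=\{L_1,\dots,L_t\}$. If $O$ acts non-trivially on $\Lambda$, then $p \mid t$. Choose a non-principal $\delta \in \irr(L_1)$ with a rational extension to $\op{Aut}(L_1)$. Then $\delta \times 1 \times \dots \times 1 \in \irr(N)$ has a rational extension to its inertia subgroup $\no{G}{L_1}$. This extension induces to a rational irreducible character of $G$ of degree divisible by $t$, against $(*)$.

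Hence some $S_i$ acts non-trivially on $\Lambda$, and $p$ is odd. Regard the power set of $\Lambda$ as an $\F_2S_i$-module. It has a non-trivial composition factor, since $S_i$ is not a $2$-group. By Proposition~\ref{prop:orbits} with $r=2$, some vector of this factor has an $S_i$-orbit of size divisible by $p$. The same is then true of any subset $\Delta \subseteq \Lambda$ representing this vector. As $K_i \lhd G$, the $G$-orbit of $\Delta$ has size divisible by $p$. Let $\theta \in \irr(N)$ be a product of non-principal rational characters of the members of $\Delta$ and of principal characters of the other factors. Then $I_G(\theta)$ stabilizes $\Delta$, so $p \mid \abs{G:I_G(\theta)}$. Lemma~\ref{lem:above}(b) contradicts $(*)$.

\medskip
Thus $N$ is an elementary abelian $r$-group for some prime $r$, and $W=\irr(N)$ is an irreducible $\F_rG$-module.

\medskip
\emph{Step 2. No $K_i$ centralizes $N$.}

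Otherwise $K_i'$ is a quasisimple normal subgroup of $G$ with central quotient $S_i$, and it is not simple by Step~1. The Schur multiplier of $S_i$ has order $2$ in type (1) and is trivial in types (2) and (3) \cite{Atl}. So $K_i' \cong \SL_2(q)$ with $q \equiv 1 \pmod{4p}$. This group has an irreducible character of degree $(q-1)/2$ with values in $\Q(\sqrt q)$. It is $p$-rational and $\Sigma$-invariant, and its degree is divisible by $p$. Lemma~\ref{lem:above}(b) contradicts $(*)$.

\medskip
\emph{Step 3. We have $r=p$.}

Suppose that $r \neq p$. Then $N$ is not central. For $k \geq 1$ this is Step~2, and for $k=0$ it follows from $G=\rup{p'}{G}$. Hence $p$ divides $\abs{G:\ce{G}{N}}$, and some $g \in G$ acts on $W$ with order $p$.

Assume that $\Sigma$ moves $r$. Then $p \mid r-1$, so $g$ is diagonalizable on $W$. Thus $\lambda^g=\lambda^j$ for some non-principal $\lambda \in W$ and some $j$ of order $p$ modulo $r$. By admissibility, the $\Sigma$-orbit of $\lambda$ is its $\langle g\rangle$-orbit. Moreover, $g$ normalizes $I_G(\lambda)$ and has order $p$ modulo this subgroup, so $p \mid \abs{G:I_G(\lambda)}$. Lemma~\ref{lem:above}(c) contradicts $(*)$.

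So $\Sigma$ fixes every $\lambda \in W$. By Lemma~\ref{lem:above}(c) and $(*)$, all $G$-orbits on $W$ have $p'$-size. Hence $G/N$ is not a $p$-group, so $k \geq 1$ and $p$ is odd. As $K_1 \lhd G$, all $K_1$-orbits on $W$ have $p'$-size as well. By Step~2 and Clifford's theorem, $W$ has a non-trivial irreducible $\F_rS_1$-submodule, to which Proposition~\ref{prop:orbits} applies. It follows that $r$ is odd and that some non-principal $\lambda \in W$ has an inertia subgroup $I$ in $K_1$ with $I/N \cong \PSL_2(q_0)$, where $q_0$ is a power of $r$ and $p \mid q_0+1$.

The group $E=I/\ker\lambda$ is a central extension of $\PSL_2(q_0)$ by a group of order $r$, and $q_0 \geq 5$. The Schur multiplier of $\PSL_2(q_0)$ has order $2$ unless $q_0=9$. So either $E \cong C_r \times \PSL_2(q_0)$, or $E \cong 3.\op{Alt}_6$ and $p=5$. We claim that some $\psi \in \irr(I \mid \lambda)$ is $p$-rational, $\Sigma$-invariant and of degree divisible by $p$.

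In the first case, $\PSL_2(q_0)$ is not $\Sigma$-exceptional, because $q_0$ is odd and $q_0 \equiv -1 \pmod p$. We take for $\psi$ the product of $\lambda$ and a character given by Theorem~\ref{result:simple}. In the second case, the characters of $E$ over $\lambda$ have degrees $3,3,6,9,15$ \cite{Atl}. By uniqueness, the one of degree $15$ has values in $\Q(\lambda)=\Q_3$, and we take it for $\psi$.

Now $\psi^{K_1}$ is irreducible, $p$-rational, $\Sigma$-invariant and of degree divisible by $p$. Lemma~\ref{lem:above}(b), applied to $K_1 \lhd G$, contradicts $(*)$.

\medskip
\emph{Step 4. The final contradiction.}

Now $O$ is a normal $p$-subgroup of $G$, so it centralizes $N$. Since $G$ is not a $p$-group, $k \geq 1$. We view $W$ as an irreducible module for $G/O \cong S_1 \times \dots \times S_k$. By Step~2, $\ce{W}{S_i}=0$ for every $i$.

Let $T_i \leq S_i$ be the torus of Section~4. The space $\ce{W}{T_1 \times \dots \times T_{i-1}}$ is an $S_i$-module. So, applying Lemma~\ref{lem:fixed} for $i=1,\dots,k$ in turn, we find a non-principal $\mu \in W$ fixed by $T_1 \times \dots \times T_k$. Let $H$ be its stabilizer in $G/O$. If $H$ projected onto some $S_i$, then $H \cap S_i$ would be a normal subgroup of $S_i$ containing $T_i$. This would give $S_i \leq H$, contrary to $\ce{W}{S_i}=0$. So every projection of $H$ is a proper subgroup containing $T_i$, and $H$ is a $p'$-group by Lemma~\ref{lem:subgroups}.

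We have $[O,K_1] \leq N$. If $N \leq \Phi(O)$, then the $p'$-elements of $K_1$ act trivially on $O/\Phi(O)$, and hence on $O$. Together with $N$ they generate $K_1$, so $K_1$ centralizes $N$, against Step~2. Therefore $N \cap \Phi(O)=1$, and $\mu$ extends to a linear character $\lambda$ of $O$ of order $p$.

The $p$-group $\Sigma$ acts trivially on $\Q_p$, so it fixes $\lambda$. Also, $I_G(\lambda)/O \leq H$ is a $p'$-group. By Lemma~\ref{lem:above}(a), $G$ has a $\Sigma$-invariant irreducible character of degree divisible by $\abs{G:I_G(\lambda)}$. This index is a multiple of $p$, which contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{result:J}]
By Theorem~\ref{result:main} with $n=\abs{G}$, it is enough to see that $\Sigma$ fixes all irreducible characters of $\rad{p}{G}$ when this group is non-abelian. This is clear for $\J$. In the other case, write $\abs{G}_p=p^a$. A non-abelian $p$-subgroup of $G$ has exponent dividing $p^{a-1}$. As $p$ is odd, an automorphism of order $p$ of $\Q_{\abs{G}}$ acts trivially on $\Q_{p^{a-1}}$.
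\end{proof}

\begin{proof}[Proof of Corollary~\ref{result:index}]
Let $\Sigma$ be the Sylow $p$-subgroup of $\gal(\Q_{\abs{G}}/\Q)$. It is admissible by hypothesis, and it moves exactly those prime divisors of $\abs{G}$ that are congruent to $1$ modulo $p$. A character $\chi$ is $\Sigma$-invariant if and only if $p \nmid [\Q(\chi):\Q]$. For a character of a $p$-group, this means that $\Q(\chi) \subseteq \Q_p$. Now apply Theorem~\ref{result:main}.
\end{proof}

\end{document}
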